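# Multiplication by $p$ distinguishes the stable module categories of $\mathbb Z/p^2$ and $\mathbb F_p[\epsilon]/(\epsilon^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugger and Shipley proved that the stable module categories of $\mathbb Z/p^2$ and $\mathbb F_p[\epsilon]/(\epsilon^2)$ are not Quillen equivalent. We give a short elementary proof, uniform in $p$. We write down a finite $\mathbb Z/p^2$-module with commuting endomorphisms on which multiplication by $p$ is nonzero in the homotopy category of diagrams. Over $\mathbb F_p[\epsilon]/(\epsilon^2)$ this is impossible, because $p=0$ there. The example also solves an open problem posed by Dugger and Shipley.

## 1. Introduction

Fix a prime $p$, and put $R=\mathbb Z/p^2$ and $R_\epsilon=\mathbb F_p[\epsilon]/(\epsilon^2)$. The modules over either ring form a model category, denoted $\operatorname{Stmod}$ [Ho, Theorem 2.2.12]. The cofibrations are the injections and the fibrations are the surjections. The weak equivalences are the *stable equivalences*, that is, the maps that are invertible modulo maps factoring through a projective. Both homotopy categories are equivalent to the category of $\mathbb F_p$-vector spaces, and they are equivalent as triangulated categories.

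Consider also the differential graded algebras
$$A=\mathbb Z\langle e,x^{\pm1}\rangle/(e^2,\ ex+xe-x^2),\qquad A_\epsilon=\mathbb F_p[x^{\pm1}],$$
with $|e|=|x|=1$ and differential $\delta e=p$, $\delta x=0$. Their categories of right dg modules have the usual model structures, in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections.

"Quillen equivalent" means connected by a zigzag of Quillen equivalences. The intermediate model categories need not be additive, pointed or cofibrantly generated.

**Theorem 1** (Dugger–Shipley [DS, Theorem 4.5]). *For every prime $p$:*

1. *$\operatorname{Stmod}(R)$ and $\operatorname{Stmod}(R_\epsilon)$ are not Quillen equivalent.*
2. *$\operatorname{Mod}A$ and $\operatorname{Mod}A_\epsilon$ are not Quillen equivalent.*

### Previous proofs

I know of two methods that cover all primes.

*Algebraic $K$-theory.* Schlichting [S] introduced the example. He distinguished the two categories by $K_4$, using computations of $K_3(R)$ and $K_3(R_\epsilon)$. This works for $p>3$; see [DS, Remark 4.9]. Muro and Raptis [MR] cover $p=3$ and $p=2$ with $K_5$ and $K_3$ respectively. They also deduce, from a theorem of Renaudin, that the associated derivators are inequivalent.

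*Ring spectra.* The simplest previous proof I know is that of [DS]. It uses homotopy endomorphism ring spectra, their invariance under Quillen equivalence, and their identification with Eilenberg–Mac Lane spectra of dgas. It then compares two mod $p$ homology rings, using the dual Steenrod algebra and the equivalence between dgas and $H\mathbb Z$-algebras.

For $p=2$ there is also an invariant due to Muro; see [DS, Remark 1.5].

### What is new

For a model category $\mathcal C$ and a small category $I$, let $\operatorname{Ho}(\mathcal C^I)$ be the localization of the diagram category $\mathcal C^I$ at the objectwise weak equivalences. Dugger and Shipley observed that a more elementary proof would follow if, for some $I$, some morphism group of $\operatorname{Ho}(\operatorname{Stmod}(R)^I)$ were not killed by $p$. They left the existence of such an $I$ as an open problem [DS, §1.2]. We construct one.

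Call a model category *$\mathbb F_p$-linear* if its underlying category is additive and $p\cdot\mathrm{id}_X=0$ for every object $X$. Both $\operatorname{Stmod}(R_\epsilon)$ and $\operatorname{Mod}A_\epsilon$ are $\mathbb F_p$-linear.

**Theorem 2.** *Let $I$ be the monoid $\mathbb N^{4p-2}$, regarded as a category with one object. There is a diagram $B$ with $p\cdot\mathrm{id}_B\neq0$ in $\operatorname{Ho}(\operatorname{Stmod}(R)^I)$. Consequently, $\operatorname{Stmod}(R)$ is not Quillen equivalent to any $\mathbb F_p$-linear model category.*

Section 2 contains the whole proof of Theorem 2, and hence of Theorem 1(1). Beyond the basics of model categories, it uses only a polynomial identity, the Koszul resolution and the long exact homology sequence. It needs no spectra, $K$-theory, mapping spaces or dgas.

Section 3 deduces Theorem 1(2). Section 4 transfers the example to a finite direct category, which corrects a subsidiary claim of [DS]. No result of [DS] is used.

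Two ingredients have classical sources. Matrix factorizations and their periodic complexes are due to Eisenbud [E], and the doubling construction used below is standard; compare Knörrer [K]. The ideal in Lemma 3 is modelled on Koblitz's example of an ideal without divided powers [BO, Example 3.2.4] and on the related rings that do not lift modulo $p^2$ [Z, L].

**Conventions.** As in [Ho] and [Hi], model categories have functorial factorizations. Section 4 shows that this assumption can be dropped. Numbered references to [DS] are to the arXiv version.

## 2. Proof of Theorem 2

Put
$$n=2p-1,\qquad r=2n,\qquad S=\mathbb Z[t_1,\dots,t_r],\qquad \Lambda=S/p^2S=R[t_1,\dots,t_r].$$
A diagram of $R$-modules indexed by $I=\mathbb N^r$ is just a $\Lambda$-module. A weak equivalence of diagrams is a $\Lambda$-linear map that is a stable equivalence of the underlying $R$-modules.

### An ideal

**Lemma 3.** *There is an ideal $J\subset S$ with $p^2\in J^2$ and $p\notin J$.*

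*Proof.* Let $z_i=t_{2i-1}t_{2i}$ for $1\le i\le n$, and put
$$q=z_1+\dots+z_n,\qquad g=(p-1)!\sum_{i_1<\dots<i_p}z_{i_1}\cdots z_{i_p},\qquad J=(t_1^2,\dots,t_r^2,\ q,\ p-g).$$
In the torsion-free ring $S/(z_1^2,\dots,z_n^2)$ we have
$$q^p=pg,\qquad g^2=0,\qquad q^{p-1}g=\frac{n!}{p}\,t_1\cdots t_r. \tag{1}$$
The first equation is the multinomial theorem. The second holds because any two $p$-element subsets of $\{1,\dots,2p-1\}$ meet. The third follows from $p\,q^{p-1}g=q^n=n!\,z_1\cdots z_n$.

Each $z_i^2=t_{2i-1}^2t_{2i}^2$ lies in $J^2$, so (1) gives
$$p^2\equiv(p-g)^2+2q^p\equiv0\pmod{J^2}.$$

Now suppose that $p\in J$. Then $p=aq+b(p-g)$ in $S/(t_1^2,\dots,t_r^2)$ for some $a,b$. Comparing constant terms shows that $b$ has constant term $1$. Multiply the equation by $q^{p-1}$ and reduce modulo $p$. By (1),
$$0=b\cdot\frac{n!}{p}\,t_1\cdots t_r=\frac{n!}{p}\,t_1\cdots t_r\qquad\text{in }\ \mathbb F_p[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2).$$
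This is false, because $p$ divides $n!=(2p-1)!$ exactly once. ∎

### A homotopy invariant

Let $d$ be an $m\times m$ matrix over $S$ with $d^2=p^2\cdot\mathrm{id}$. For every $\Lambda$-module $N$, the matrix $d$ acts on $N^m$ with square zero. We therefore have an additive functor
$$H(N)=\ker(d\colon N^m\to N^m)\,/\,d(N^m).$$

**Lemma 4.** *The functor $H$ takes weak equivalences of diagrams to isomorphisms.*

*Proof.* A short exact sequence $0\to N_1\to N_2\to N_3\to0$ of $\Lambda$-modules gives a periodic long exact sequence
$$\cdots\to H(N_1)\to H(N_2)\to H(N_3)\to H(N_1)\to\cdots. \tag{2}$$

If $v,w\in S^m$ and $dv=p^2w$, then applying $d$ and cancelling $p^2$ gives $v=dw$. Thus $H(\Lambda)=0$, and so $H$ vanishes on projective $\Lambda$-modules. By (2), it vanishes on all modules of finite projective dimension.

Every $\Lambda$-module $K$ is resolved by the Koszul complex of the $r$ commuting operators $t_i\otimes1-1\otimes t_i$ on $\Lambda\otimes_RK$. (The change of variables $t_i\otimes 1\mapsto t_i\otimes1-1\otimes t_i$ identifies this complex with the ordinary Koszul complex of the variables on $K[t_1,\dots,t_r]$.) If $K$ is projective over $R$, this is a finite projective resolution over $\Lambda$, so $H(K)=0$.

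Now let $f\colon N\to N'$ be a weak equivalence. Choose a surjection $\pi\colon P\to N'$ from a free $\Lambda$-module. Then $(f,\pi)\colon N\oplus P\to N'$ is a trivial fibration of $R$-modules. Its kernel $K$ is therefore stably equivalent to $0$, which means that it is projective over $R$. Since $H(K)=H(P)=0$, sequence (2) shows that $H(f)$ is an isomorphism. ∎

### Two formal facts

The following facts are standard. We include the proofs for completeness.

**Lemma 5.** *Let $I$ be a small category.*

1. *A Quillen equivalence $F\colon\mathcal C\rightleftarrows\mathcal D:G$ induces an equivalence $\operatorname{Ho}(\mathcal C^I)\simeq\operatorname{Ho}(\mathcal D^I)$.*
2. *If the underlying category of a model category $\mathcal C$ is additive, then $\operatorname{Ho}(\mathcal C^I)$ and the functor $\mathcal C^I\to\operatorname{Ho}(\mathcal C^I)$ are additive.*

*Proof.* (1) Let $Q$ be cofibrant replacement in $\mathcal C$ and let $P$ be fibrant replacement in $\mathcal D$. The functors $FQ$ and $GP$ preserve weak equivalences, and there are natural weak equivalences
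$$\mathrm{id}\leftarrow Q\to GPFQ,\qquad FQGP\to P\leftarrow\mathrm{id}.$$
Apply these objectwise.

(2) Trivial cofibrations are closed under coproducts, and trivial fibrations under products. Every weak equivalence is a composite of one of each, so weak equivalences are closed under $\oplus$. The adjunctions exhibiting $\oplus$ as both product and coproduct therefore descend to the localization, as do those exhibiting $0$ as a zero object. So the localization has finite biproducts, and the localization functor preserves them. Biproducts determine the addition of morphisms, and the images of the maps $-\mathrm{id}$ supply negatives. ∎

### Conclusion

Take $J$ as in Lemma 3, and write $p^2=a_1b_1+\dots+a_\ell b_\ell$ with $a_j,b_j\in J$. Starting from the $1\times1$ zero matrix $d_0$, define
$$d_j=\begin{pmatrix}d_{j-1}&a_j\cdot\mathrm{id}\\ b_j\cdot\mathrm{id}&-d_{j-1}\end{pmatrix}.$$
By induction, $d_j^2=(a_1b_1+\dots+a_jb_j)\cdot\mathrm{id}$. Thus $d=d_\ell$ is a matrix of size $m=2^\ell$ with $d^2=p^2\cdot\mathrm{id}$, and all its entries lie in $J$. By Lemma 4, the corresponding functor $H$ factors through $\operatorname{Ho}(\operatorname{Stmod}(R)^I)$.

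Let
$$B=S/J.$$
This is a finite $\Lambda$-module, since $J$ contains $p^2$ and every $t_i^2$. The matrix $d$ acts as zero on $B^m$, so $H(B)=B^m$. Since $p\notin J$, the map $H(p\cdot\mathrm{id}_B)$ is nonzero. Hence
$$p\cdot\mathrm{id}_B\ne0\quad\text{in }\operatorname{Ho}(\operatorname{Stmod}(R)^I).$$

If $\mathcal C$ is an $\mathbb F_p$-linear model category, then $p$ kills every identity morphism of $\operatorname{Ho}(\mathcal C^I)$, by Lemma 5(2). Any equivalence between additive categories is additive, so $\operatorname{Ho}(\mathcal C^I)$ is not equivalent to $\operatorname{Ho}(\operatorname{Stmod}(R)^I)$. By Lemma 5(1), $\mathcal C$ is not Quillen equivalent to $\operatorname{Stmod}(R)$.

This proves Theorem 2 and Theorem 1(1). ∎

**Remark.** For every $s\ge2$ we have $p^s\in J^2$. The same proof therefore shows that $\operatorname{Stmod}(\mathbb Z/p^s)$ is not Quillen equivalent to any $\mathbb F_p$-linear model category.

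## 3. The dga formulation

Since $\operatorname{Mod}A_\epsilon$ is $\mathbb F_p$-linear, Theorem 1(2) follows from Theorem 2 and the next proposition. The proposition is part of [DS, Corollary 4.4]. We prove it directly.

**Proposition 6.** *$\operatorname{Mod}A$ is Quillen equivalent to $\operatorname{Stmod}(R)$.*

*Proof.* We first describe dg $A$-modules explicitly. Put $u=ex^{-1}$. The defining relations of $A$ become
$$u^2=u,\qquad ux=x(1-u),$$
and $\delta u=px^{-1}$. In particular, $A$ is a skew Laurent ring over $\mathbb Z[u]/(u^2-u)$, so it is torsion-free.

On a dg module $X$, the element $x$ acts by a bijection of degree one that commutes with $\delta$. So $X$ is determined by the abelian group $X_0$, the idempotent $\pi(\xi)=\xi u$, and the square-zero operator $\partial(\xi)=(\delta\xi)x$. The only further condition is the Leibniz rule for $u$, which in every degree is equivalent to
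$$\partial\pi=(1-\pi)\partial+p.$$
Write $X_0=U\oplus V$ with $U=\operatorname{im}\pi$ and $V=\ker\pi$. The conditions on $\partial$ then say exactly that
$$\partial=\begin{pmatrix}p&\alpha\\-\beta&-p\end{pmatrix},\qquad \alpha\beta=p^2,\qquad \beta\alpha=p^2,$$
where $\alpha\colon V\to U$ and $\beta\colon U\to V$. Thus $\operatorname{Mod}A$ is equivalent to the category of such quadruples $(U,V,\alpha,\beta)$. In each degree, the homology of $X$ is $\ker\partial/\operatorname{im}\partial$.

For an $R$-module $N$, put $G(N)=(N,0,0,0)$. The functor $G$ preserves surjections and has the left adjoint $F(U,V,\alpha,\beta)=\operatorname{coker}\alpha$.

The homology of $G(N)$ is $\Gamma(N)=\ker(p\colon N\to N)/pN$. The functor $\Gamma$ is additive and kills projectives, so it inverts stable equivalences. Conversely, by Prüfer's theorem on abelian groups of bounded exponent, every $R$-module is the direct sum of a free module and an $\mathbb F_p$-vector space. The inclusion of this vector space and the projection onto it are stable equivalences, and $\Gamma$ is the identity on vector spaces. So a map inverted by $\Gamma$ is a stable equivalence. Hence $G$ preserves and reflects weak equivalences, and $(F,G)$ is a Quillen pair.

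It remains to show that the unit $X\to GFX$ is a quasi-isomorphism for cofibrant $X$. Such an $X$ is projective as a graded $A$-module, hence torsion-free. Since $\beta\alpha=p^2$, the map $\alpha$ is injective. The unit is therefore a surjection with kernel isomorphic to $(V,V,1,p^2)$. This kernel is acyclic, because its cycles are the elements $(v,-pv)=\partial(0,v)$. ∎

## 4. A finite direct indexing category

Let $\mathcal K$ be the category with two objects $0,1$ and two nonidentity arrows $a,b\colon0\to1$. The product $\mathcal K^r$ is a finite direct category: every nonidentity arrow raises the degree $|v|=\sum v_i$ of objects $v\in\{0,1\}^r$. Write $a_i,b_i$ for the arrows in the $i$th direction.

**Proposition 7.** *Let $B'\colon\mathcal K^r\to\operatorname{Stmod}(R)$ take the value $B$ at every object, with $a_i$ acting as the identity and $b_i$ acting as $t_i$. Then $p\cdot\mathrm{id}_{B'}\ne0$ in $\operatorname{Ho}(\operatorname{Stmod}(R)^{\mathcal K^r})$.*

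*Proof.* For a diagram $X$, form the commutative cube of $\Lambda$-modules with vertices $\Lambda\otimes_RX(v)$ and edges $t_i\otimes X(a_i)-1\otimes X(b_i)$. Let $(C^\bullet(X),\partial)$ be its total complex, in degrees $0,\dots,r$. With $d$ as in Section 2, let $H'(X)$ be the homology of $\bigoplus_jC^j(X)^m$ for the square-zero operator given on the $j$th summand by $\partial+(-1)^jd$.

Filter by $j$. The filtration is finite, and its $j$th quotient has homology $\bigoplus_{|v|=j}H(\Lambda\otimes_RX(v))$. The additive functor $H(\Lambda\otimes_R-)$ kills projective $R$-modules, so it inverts stable equivalences. By the five lemma, $H'$ inverts objectwise weak equivalences.

The complex $C^\bullet(B')$ is the Koszul resolution of $B$. The kernel of its augmentation is a bounded exact complex of $\Lambda$-modules. This kernel has a finite filtration with quotients of the form $Z\xrightarrow{\mathrm{id}}Z$, and on these the operator $\partial\pm d$ has no homology. Thus $H'(B')\cong H(B)=B^m$, which is not killed by $p$. ∎

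**Functorial factorizations are unnecessary.** For a finite direct category $I$ and any model category $\mathcal C$, the category $\mathcal C^I$ has a model structure with objectwise fibrations and weak equivalences. Its cofibrant diagrams are objectwise cofibrant. The usual inductive construction [Ho, §5.1] does not require the factorizations to be functorial. It follows that a Quillen equivalence induces a Quillen equivalence on $I$-diagrams; compare [Hi, Proposition 15.4.1]. Using this in place of Lemma 5(1), and $B'$ in place of $B$, gives all the non-equivalence statements above without functorial factorizations.

**A correction.** Proposition 7 contradicts [DS, Propositions 1.3 and 5.3], which assert that $p$ kills all morphism groups when the indexing category is direct. That assertion rests on [DS, Lemma 5.4], which states the following. Given an injection $i\colon M\to N$, a surjection $\pi\colon P\to N$ with $P$ free, and a map $h\colon M\to P$ with $\pi h=p\,i$, there is a map $\tilde h\colon N\to P$ with $\tilde h\,i=h$ and $\pi\tilde h=p\cdot\mathrm{id}_N$.

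This lemma is false. Take
$$M=\mathbb Z/p,\qquad N=R\oplus\mathbb Z/p,\qquad P=R\oplus R,$$
with $\pi$ the obvious surjection, $i(1)=(p,0)$ and $h(1)=(0,p)$. Then $\pi h=0=p\,i$. Suppose $\tilde h$ exists, and write $\tilde h(1,0)=(c_1,c_2)$. The equation $\tilde h\,i=h$ forces $c_2\equiv1\pmod p$, while $\pi\tilde h=p\cdot\mathrm{id}_N$ forces $c_2\equiv0\pmod p$.

The argument in [DS] decomposes $i$ as a direct sum, but $h$ need not respect the decomposition. The proof of the main theorem in [DS] does not use this lemma and is unaffected.

## References

[BO] P. Berthelot and A. Ogus, *Notes on Crystalline Cohomology*, Princeton University Press, 1978.

[DS] D. Dugger and B. Shipley, *A curious example of two model categories and some associated differential graded algebras*, arXiv:0710.3070. Published as *A curious example of triangulated-equivalent model categories which are not Quillen equivalent*, Algebr. Geom. Topol. 9 (2009), 135–166.

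[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[Hi] P. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

[Ho] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[K] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987), 153–164.

[L] A. Langer, *Lifting zero-dimensional schemes and divided powers*, arXiv:1711.05252.

[MR] F. Muro and G. Raptis, *A note on K-theory and triangulated derivators*, Adv. Math. 227 (2011), 1827–1845; arXiv:1007.4776.

[S] M. Schlichting, *A note on K-theory and triangulated categories*, Invent. Math. 150 (2002), 111–116.

[Z] M. Zdanowicz, *Liftability of singularities and their Frobenius morphism modulo $p^2$*, arXiv:1603.05104.
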